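\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[letterpaper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\s}{\succcurlyeq}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\spl}{\operatorname{spl}}
\newcommand{\ax}[2]{\medskip\noindent\textbf{#1} (\textsc{#2}).}
\renewcommand{\phi}{\varphi}

\title{Portable Hypothetical Reasoning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model of flawed hypothetical reasoning predicts behavior only if a flaw measured in one problem carries over to others. This paper characterizes all hypothetical expected utility maximizers whose choices do not depend on payoff-irrelevant detail. Such a decision maker behaves as if she draws finitely many states from the true distribution, splices them into finitely many scenarios, and leaves some entries blank. Her lottery over these procedures is the same in every problem and is identified from bets. With no consistency assumption at all, some such lottery fits her valuations up to the size of her own description effects. Under expected utility, the characterization yields an axiomatic foundation for $\chi$-cursed equilibrium. In general, the value she assigns to one bet on a coin bounds her error in every problem.
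\end{abstract}

\section{Introduction}

Bidders overlook what winning would reveal, and voters overlook what being pivotal would reveal \citep{ev14,nv23}. These mistakes are usually attributed to one underlying difficulty with hypothetical events. If that is right, then a decision maker (DM) observed in one setting should be predictable in another. \citet{rabin13} calls a theory with this feature \emph{portable}.

Existing work offers either a behavioral foundation or portability. In the \emph{hypothetical expected utility} (HEU) model of \citet{piermont21}, the DM treats a hypothesis $H$ as a larger set $\pi(H)$, and the interpretation $\pi$ is identified from her bets. But $\pi$ belongs to one state space. Knowing it for an election places no restriction on her bid in an auction. Cursed equilibrium \citep{er05} applies to all Bayesian games with a single parameter, but it does so by postulating a particular error. This leaves open which errors a portable theory can have, and whether they can be measured.

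This paper answers both questions. An \emph{environment} consists of $d$ variables, such as the value of an object and a rival's bid, together with their true joint distribution $P$. In each environment the DM is an HEU maximizer, possibly on a larger state space than the modeler's. One axiom links the environments: her choices do not change when values of a variable are renamed, or merged in a way that is irrelevant to the payoffs.

The main result, Theorem \ref{thm:main}, shows that these conditions force a specific mental procedure. The DM draws finitely many independent states from $P$. She assembles finitely many \emph{scenarios}, in which each variable is either copied from one of the draws or left blank. I call the pattern of copying and blanks a \emph{sketch}. If $\Gamma_\tau$ denotes the random set of states that fit the scenarios of the sketch $\tau$, she values an act $f$ at
\begin{equation}\label{rep}\tag{\textsc{pheu}}
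V^\rho(f)=\sum_\tau \rho(\tau)\;\Ex\Big[\max_{\w\in\Gamma_\tau}f(\w)\Big].
\end{equation}
There are only countably many sketches. The lottery $\rho$ is unique, and it is the same in every environment. The axioms mention neither sampling nor any bound on complexity, and they include no continuity in $P$.

The theorem accounts for the two models above. A portable DM who is HEU on the modeler's own state space must ignore a fixed set of variables, as in Piermont's voting and auction examples (Theorem \ref{thm:heu}). With two variables, a portable expected utility maximizer must be $\chi$-cursed, with one $\chi$ for all games (Corollary \ref{cor:seu}). The conclusion is also stable. If the linking axiom is dropped entirely, a single $\rho$ still places every valuation within the range that the DM herself produces under redescription (Theorem \ref{thm:sandwich}).

Section \ref{sec:ex} illustrates the results. Section \ref{sec:sk} defines sketches, and Section \ref{sec:model} shows how to recover them from preference. Section \ref{sec:ax} contains the axioms and the main theorems. Section \ref{sec:comp} gives a one-number measure of hypothetical reasoning, and Section \ref{sec:amb} treats ambiguity attitudes and games. Section \ref{sec:lit} discusses related work. All proofs are in the appendix.

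\section{Examples and Discussion of Results}\label{sec:ex}

Take two variables, a fundamental $\theta$ and another party's move $a$. Write $(j,k)$ for the scenario that takes $\theta$ from the $j$th draw and $a$ from the $k$th, and write $*$ for a blank. Here are some sketches.

\begin{center}
\begin{tabular}{ll}
$\{(1,1)\}$ & expected utility under the true distribution\\
$\{(1,2)\}$ & $\theta$ and $a$ are treated as independent\\
$\{(1,*)\}$ & states that differ only in $a$ are conflated\\
$\{(1,1),\dots,(k,k)\}$ & the best of $k$ correctly imagined cases\\
$\{(*_1,*_2)\}$ & the best case over all states
\end{tabular}
\end{center}

In the following examples, one DM puts weights $\beta$, $\chi$ and $\eta$ on the first three sketches, where $\beta+\chi+\eta=1$. The first example measures the weights and the others are predictions.

\begin{example}[A Reported Coin]\label{ex:coin}
A fair coin is tossed, and an honest observer will announce the result. The DM values a bet on ``the observer says heads'' at $\frac12+\frac\eta2$. She values a bet on ``the coin lands heads or the observer says heads'' at $\frac12+\frac\chi4+\frac\eta2$. These two numbers determine all three weights.
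\end{example}

\begin{example}[Monty Hall]
The contestant holds door 1, the prize is behind door $\theta$, and the host opens door $a\in\{2,3\}$. For the contingency that he opens door 2, staying is a bet on $(\theta,a)=(1,2)$ and switching is a bet on $(\theta,a)=(3,2)$. Their true probabilities are $\frac16$ and $\frac13$. The DM values them at $\frac\beta6+\frac\chi6+\frac\eta3$ and $\frac\beta3+\frac\chi6+\frac\eta3$. She is indifferent exactly when $\beta=0$.
\end{example}

\begin{example}[Pivotal Voting]
Consider Piermont's version of the experiment of \citet{ev14}. Given her signal, a subject assigns probability $\frac23$ to the state Red and $\frac13$ to Blue. She receives one util if the majority matches the state. Two computers also vote. Their votes split with probability $\frac4{27}$, and only in state Blue. The DM's perceived gain from voting Blue rather than Red is $\frac4{27}(\beta-\frac\chi3)$. So a subject with $\eta=0$ strictly prefers the wrong vote exactly when she values the second bet of Example \ref{ex:coin} above $\frac{11}{16}$.
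\end{example}

\begin{example}[The Winner's Curse and Disclosure]
Let $\theta\geq0$ be the value of a good. Let $A$ be an event about the other party's move, such as a rival bidding low or a seller staying silent. The DM's value for receiving $\theta$ on $A$, divided by her value for a bet on $A$, is
\[
w\,\Ex[\theta\mid A]+(1-w)\,\Ex[\theta],\qquad w=\frac{\beta P(A)}{(1-\eta)P(A)+\eta}.
\]
If $\eta=0$, she makes a constant fraction of the correct inference. If $\eta>0$, she makes almost none of it when $A$ is rare.
\end{example}

The difficult direction of the main theorem is that sketches are the only possibility. The idea is to describe an environment in ever greater detail. In the limit, the DM imagines an arbitrary, possibly infinite, set of $d$-tuples. A combinatorial lemma covers any such set by finitely many patterns, each of which it realizes in arbitrarily many disjoint ways. Now merge the fine values at random to recover the original environment. The fixed entries of a pattern become independent draws from $P$. Its varying entries take every possible value, and so become blanks.

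\section{Scenarios and Sketches}\label{sec:sk}

Fix the number of variables $d\geq1$. An \emph{environment} $E$ consists of finite sets $X_1,\dots,X_d$ and a probability $P$ on $\W=X_1\times\dots\times X_d$ under which each value of each variable has positive probability.\footnote{Values are named by natural numbers, so that the environments form a set. When an environment is built from other finite sets, any fixed naming will do.} Some combinations of values may be impossible; write $Z\subseteq\W$ for the support of $P$. A \emph{hypothesis} is a subset of $\W$. The \emph{die} $U_N$ is the environment in which all variables equal the same uniform draw from $\{1,\dots,N\}$. I call $U_2$ the \emph{coin}.

A \emph{scenario} over a set $K$ is a $d$-tuple whose entries are elements of $K$, called \emph{constants}, or \emph{blanks} $*_1,\dots,*_d$. Scenarios that differ only in the names of their blanks are identified. A scenario $s$ is an \emph{instance} of $t$ if it results from substituting a constant or a blank for each blank of $t$, in the same way at every occurrence. This is a partial order. Let $[s]\subseteq K^d$ be the set of instances of $s$ without blanks. For example, $[(*_1,*_1)]$ is the diagonal of $K^2$.

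A \emph{list} $L$ is a nonempty finite set of scenarios, and $[L]=\bigcup_{s\in L}[s]$. It is \emph{reduced} if no member is an instance of another. Any list can be reduced, without changing $[L]$, by keeping its maximal members. For a map $\psi:K\to K'$, let $\psi L$ be the list over $K'$ obtained by applying $\psi$ to the constants.

A \emph{sketch} is a reduced list over $\mathbb N$, up to permutations of $\mathbb N$. Its constants are called \emph{draws}. The set of sketches is countable and depends only on $d$.

To apply a sketch $\tau$ to an environment, define the splicing map $\spl:Z^d\to\W$ by
\[
\spl(z^1,\dots,z^d)=(z^1_1,\dots,z^d_d).
\]
It reads the $i$th variable from the $i$th state. Let $\xi(1),\xi(2),\dots$ be independent with law $P$, so that $\xi\tau$ is a random list over $Z$. The \emph{imagined set} is
\[
\Gamma_\tau=\spl[\xi\tau]\subseteq\W .
\]
Thus each draw is replaced by a random state, each blank ranges over all states of positive probability, and the results are spliced.

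\section{An Observable Model}\label{sec:model}

\subsection{Notation}

An \emph{act} in $E$ is a function $f:\W\to\mathbb R_+$, with payoffs in utils. The \emph{bet} $b_H$ is the indicator of $H$. The primitive is a family $(\s_E)$ of preferences over acts, one for each environment. Write $V_E(f)$ for the constant that is indifferent to $f$. It exists and is unique for all the preferences considered here.

A \emph{capacity} is a monotone set function $\nu$ with $\nu(\varnothing)=0$ and $\nu(\W)=1$. The Choquet integral of $f$ is $\int_0^{\max f}\nu(\{f\geq t\})\,dt$. Following \citet{piermont21}, a map $\pi:2^\W\to2^\W$ is \emph{coherent} if
\[
H\subseteq\pi(H),\qquad \pi(\pi(H))=\pi(H),\qquad \pi(H\cup H')=\pi(H)\cup\pi(H').
\]
A preference is HEU if it is represented by the Choquet integral against $\mu\circ\pi$, for some probability $\mu$ and coherent $\pi$.\footnote{I omit Piermont's normalization concerning null sets, which can only enlarge the class. Note that $\mu$ need not equal $P$.}

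A \emph{coarsening} $\phi:E'\to E$ is a tuple of maps $\phi_i:X_i'\to X_i$ whose product carries $P'$ to $P$. It renames and merges values, one variable at a time. The act $f\circ\phi$ is the act $f$ described in the more detailed terms of $E'$.

\subsection{Representation}

Let $\rho$ be a probability on the set of sketches, and let $V_E^\rho$ be the functional \eqref{rep} in the environment $E$. Say that $\rho$ \emph{represents} the family if $V^\rho_E$ represents $\s_E$ for every $E$. In that case $V_E=V_E^\rho$. In particular, $V_E(b_H)$ is the probability that the DM's imagined set contains a state in which $H$ is true.

\subsection{Sketches from Preference}

The lottery $\rho$ can be computed from bets on dice. For $S\subseteq\{1,\dots,N\}^d$, set
\[
M_N(S)=\sum_{H\subseteq S}(-1)^{|S\setminus H|}\big(1-V_{U_N}(b_{H^c})\big).
\]
Call $S$ a \emph{copy} of $\tau$ if $S=[L]$, where $L$ results from giving the draws of $\tau$ distinct values in $\{1,\dots,N\}$.

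\begin{proposition}\label{prop:id}
If $V_{U_N}=V^\rho_{U_N}$ for all $N$, then for every sketch $\tau$,
\[
\rho(\tau)=\lim_{N\to\infty}\ \sum_{S\text{ a copy of }\tau}M_N(S).
\]
Among lotteries over sketches with at most $k$ draws, $\rho$ is determined by the values of bets in any single die $U_N$ with $N\geq2k+d$.
\end{proposition}

\section{Axioms}\label{sec:ax}

The first two axioms apply to each environment separately.

\ax{A1}{choquet} $\s_E$ is represented by the Choquet integral against a capacity.

\ax{A2}{inclusion / exclusion} For all hypotheses $H_1,\dots,H_n$,
\[
V_E\big(b_{H_1\cap\dots\cap H_n}\big)\leq\sum_{\varnothing\neq I\subseteq\{1,\dots,n\}}(-1)^{|I|+1}\,V_E\big(b_{\bigcup_{i\in I}H_i}\big).
\]

Together they say that the DM is an HEU maximizer, while allowing that her state space may contain more than the modeler's. This is a restatement of classical facts \citep{choquet54,dempster67,shafer76}.

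\begin{proposition}\label{prop:one}
For a given environment, the following are equivalent.
\begin{enumerate}
\item $\s_E$ satisfies A1 and A2.
\item $\s_E$ is represented by $\Ex\max_\Gamma f$ for a random nonempty set $\Gamma\subseteq\W$.
\item There are a finite set $\hat\W$, a map $p:\hat\W\to\W$, and an HEU preference on $\hat\W$ that ranks the acts $f\circ p$ as $\s_E$ ranks the acts $f$.
\end{enumerate}
The law of $\Gamma$ in (2) is unique.
\end{proposition}

These conditions are preserved when valuations are averaged. They therefore also hold for the mean valuations of any population of HEU maximizers. They do not relate behavior to $P$ in any way. The only axiom that does so is the following.

\ax{A3}{portability} For every coarsening $\phi:E'\to E$ and all acts $f,g$ in $E$,
\[
f\s_E g\quad\text{if and only if}\quad f\circ\phi\s_{E'}g\circ\phi .
\]

For example, suppose that payoffs depend on a rival's bid only through whether it exceeds ten. Then it does not matter whether the DM is given the distribution of the exact bid or only of this event, in each case jointly with the other variables. The added detail may be correlated with those variables. The axiom leaves her free to misunderstand how the variables are related.

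\begin{theorem}\label{thm:main}
A family of preferences satisfies A1--A3 if and only if it is represented by a lottery $\rho$ over sketches. Moreover, $\rho$ is unique.
\end{theorem}

If the DM is required to be HEU on $\W$ itself, few possibilities remain. For a set $A$ of variables, let $P_A$ be their marginal distribution. For a partition $\sigma$ of a set of variables, let $P_\sigma=\bigotimes_{A\in\sigma}P_A$.

\begin{theorem}\label{thm:heu}
Suppose that A3 holds and each $\s_E$ is HEU on $\W$. Then there are a set $B\subseteq\{1,\dots,d\}$ and a lottery $\lambda$ over partitions of $B$ such that, whenever $P$ has full support,
\begin{equation}\label{eq:heu}
V_E(f)=\sum_\sigma\lambda(\sigma)\int\max_{x_{B^c}}f(x_B,x_{B^c})\,dP_\sigma(x_B).
\end{equation}
Conversely, \eqref{eq:heu} applied to all environments defines a family of HEU preferences satisfying A3.
\end{theorem}

The interpretation behind \eqref{eq:heu} enlarges a hypothesis to all states that agree with one of its members on $B$. \citet{piermont21} chooses interpretations of this form to explain pivotal voting and the winner's curse. By Theorem \ref{thm:heu}, no other choice can be used portably in environments with full support.

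\subsection{Weakening Portability}

Descriptions are known to affect judgments \citep{tk94}, so it matters how much survives when A3 fails. Let $V_E^-(f)$ and $V_E^+(f)$ be the infimum and supremum of $V_{E'}(f\circ\phi)$ over all environments $E'$ and coarsenings $\phi:E'\to E$. They bound the values that the DM assigns to the same act under more detailed descriptions.

\begin{theorem}\label{thm:sandwich}
Let a family satisfy A1 and A2. Then there is a lottery $\rho$ over sketches such that
\[
V_E^-(f)\ \leq\ V^\rho_E(f)\ \leq\ V_E^+(f)\qquad\text{for every environment $E$ and act $f$.}
\]
\end{theorem}

No relation between environments is assumed. Say that \emph{description effects are at most $\varepsilon$} if $|V_{E'}(f\circ\phi)-V_E(f)|\leq\varepsilon$ for every coarsening and every act with values in $[0,1]$. One lottery then predicts the value of every such act to within $\varepsilon$, whatever the size of the environment.

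The theorem also covers a DM for whom added detail never lowers the value of an act, in the spirit of \citet{tk94}. For her, $V^-=V$, so
\[
V_{E'}(f\circ\phi)\leq V^\rho_{E'}(f\circ\phi)=V_E^\rho(f)\leq V_E^+(f).
\]
Taking the supremum gives $V^+=V^\rho$. Her valuations of fully detailed descriptions follow the model exactly.

The next result shows that descriptions of bounded size already force the representation approximately.

\begin{theorem}\label{thm:finite}
For all $d,q\geq1$ there is a constant $C$ with the following property. Let $N\geq2$ and let $\s_{U_N}$ satisfy A1 and A2. Then there is a lottery $\rho$ over sketches without blanks such that
\[
\Big|\,V_E^\rho(f)-\operatorname*{avg}_{\phi:U_N\to E}V_{U_N}(f\circ\phi)\Big|\leq C\,\frac{(\log N)^{2d+2}}{N}
\]
for every $E$ whose positive state probabilities are multiples of $1/N$ and at least $1/q$, and every $f$ with values in $[0,1]$. The average is over all coarsenings.
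\end{theorem}

Finally, some distinctions may carry meaning for the DM and should not be merged or renamed. Record them in a base environment $E_0$ with support $Z_0$. A \emph{labelled environment} is an environment $E$ together with a coarsening $\kappa:E\to E_0$. A coarsening $\phi:(E',\kappa')\to(E,\kappa)$ \emph{respects labels} if $\kappa\circ\phi=\kappa'$.

In a \emph{labelled sketch}, each draw and each blank carries a label $c\in Z_0$, which substitutions and renamings must preserve. A draw with label $c$ has law $P(\cdot\mid\kappa=c)$, and a blank with label $c$ ranges over the support of that law.

\begin{theorem}\label{thm:label}
Fix $E_0$. A family of preferences on labelled environments satisfies A1, A2, and A3 for coarsenings that respect labels, if and only if it is represented by a lottery over labelled sketches. The lottery is unique.
\end{theorem}

For example, let the labels be categories of the fundamental. Choose a category with its true probability and use $\{(1,2)\}$, with both draws from that category. This gives the analogy-based expectations of \citet{jk08}.

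\section{Measuring Hypothetical Reasoning}\label{sec:comp}

Although $\rho$ has infinitely many coordinates, one observation shows how far the DM is from correct reasoning. In the coin, let $H^*$ be the hypothesis that at least one variable shows heads. Since all variables show the same face, its true probability is $\frac12$. Define
\[
\delta=V_{U_2}(b_{H^*})-\tfrac12 .
\]
Let $\Delta$ be the supremum of $|V_E(f)-\Ex_Pf|$ over all environments and all acts with values in $[0,1]$.

\begin{theorem}\label{thm:bet}
Under A1--A3, $0\leq\delta\leq\Delta\leq4\delta$. For $d\geq2$, the constant $4$ cannot be improved. If only A1 and A2 hold and description effects are at most $\varepsilon$, then $\Delta\leq4\delta+5\varepsilon$.
\end{theorem}

A portable DM who values this one bet correctly therefore values every act correctly. Read in the other direction, the theorem is a test. Under A1 and A2, a subject who gets the coin right but misvalues an auction by $e$ must display description effects of at least $e/5$.

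\section{Ambiguity Attitudes and Cursed Equilibrium}\label{sec:amb}

Because \eqref{rep} is an average of maxima, the DM weakly dislikes hedging. The case in which she is neutral has a particularly simple form.

\begin{corollary}\label{cor:seu}
Under A1--A3, the following are equivalent.
\begin{enumerate}
\item Each $\s_E$ is a subjective expected utility preference.
\item For each $i$, the bet in the coin that variable $i$ shows heads has value $\frac12$.
\item There is a lottery $\lambda$ over partitions of $\{1,\dots,d\}$ such that, in every environment, the DM maximizes expected utility with belief $\sum_\sigma\lambda(\sigma)P_\sigma$.
\end{enumerate}
The lottery $\lambda$ is unique. For $d=2$, the belief is $(1-\chi)P+\chi\,P_1\otimes P_2$, with $\chi=4\delta$.
\end{corollary}

Expected utility implies A1 and A2. For an expected utility maximizer, then, A3 alone implies that the belief about each single variable is correct. With two variables, it also implies that she under-infers by a constant fraction and never over-infers.

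To apply the model to a finite Bayesian game, let $\theta$ include the profile of types. Given the others' strategies, each type of player $i$ faces an environment: the joint law of $\theta$ and the others' actions conditional on her type, with values of probability zero deleted. Each of her actions is an act in this environment. An \emph{equilibrium} is a strategy profile in which each type uses only the actions she values most.

\begin{proposition}\label{prop:games}
Let every player satisfy A1--A3, and let payoffs lie in $[0,1]$.
\begin{enumerate}
\item If no player uses sketches with blanks, an equilibrium exists.
\item In any equilibrium, no type of player $i$ can raise her true expected payoff by more than $8\delta_i$.
\item Suppose that the players maximize expected utility and that the others' action profile is a single variable. Then the equilibria of every game are exactly the cursed equilibria of \citet{er05}, with parameter $\chi_i=4\delta_i$ for player $i$.
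\end{enumerate}
\end{proposition}

If each opponent's action is a separate variable, Corollary \ref{cor:seu} lists all the portable expected utility alternatives. The trivial partition gives Bayesian equilibrium. Separating $\theta$ from the rest gives fully cursed equilibrium. The partition into singletons gives the independently cursed equilibrium of \citet{cl22}.

There is also a dual model. Impose A2 on the conjugate capacity $H\mapsto1-V_E(b_{H^c})$ instead. Conjugation preserves A3, so Theorem \ref{thm:main} applies to the conjugates. It gives \eqref{rep} with a minimum in place of the maximum. The same sketches thus describe a DM who is ambiguity averse.

\section{Discussion and Related Literature}\label{sec:lit}

The starting point is \citet{piermont21}. \citet{pzg26} identify perceived implications on a general language, and study updating and violations of dominance. \citet{mukerji97} and \citet{ghirardato01} derive non-additive beliefs from an imperfect grasp of the state space. \citet{ep17} axiomatize misperceived correlation, and \citet{ae10} axiomatize dependence on descriptions. In these papers the DM's understanding is a parameter of a given space of uncertainty. The question here is how it can vary with the true distribution.

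The mixture in Corollary \ref{cor:seu} is due to \citet{er05}. \citet{miettinen09} gives it a foundation through analogy-based expectations. \citet{cl26} separate it from the equilibrium assumption, and remark that it is hard to read as a literal mental process. I know of no earlier derivation of it from invariance of preference. Sampling appears as a postulated procedure in \citet{or98}.

Deriving a formula from invariance under merging goes back to the marginalization property of \citet{mcconway81} in opinion pooling. \citet{cmr23} characterize distortions that commute with conditioning, and also study a marginality condition. In categorical terms, A3 is a naturality condition; related results for measures are in \citet{dn18}, \citet{bp24} and \citet{bf26}.

The closest mathematical precedent is the representation of jointly exchangeable random measures by \citet{kallenberg90,kallenberg05}, in which independent points, lines and diagonals also appear. The additive formula in Corollary \ref{cor:seu} corresponds to the nonrandom case of that theory, and there I claim only the economic application. Theorem \ref{thm:main} concerns random sets. It allows valuations that are discontinuous in $P$, and it concludes that finitely many draws suffice, which is false for random measures. The de Finetti theorem of \citet{es15} for belief functions concerns a different symmetry, the permutation of experiments. In the proofs, Lemma \ref{lem:sun} adapts the sunflower argument of \citet{er60}. The comparison of sampling with and without replacement follows \citet{df80}.

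The model has limits. It takes the division of uncertainty into variables as given, and it requires that the modeler know $P$. It respects statewise dominance on $\W$, so it does not cover the conjunction fallacy or the dominated bids studied by \citet{li17}. Nor does it nest the graphical models of \citet{spiegler16} and \citet{es26}. By Corollary \ref{cor:seu}, any rule for forming additive beliefs in all environments that is not of the form (3) must be sensitive to description. This gives an experimental way to tell the approaches apart.

\appendix
\section{Proofs}

For $\psi:K\to Z$, write $\bar\psi(y_1,\dots,y_d)=\spl(\psi(y_1),\dots,\psi(y_d))$. The \emph{sketch of} a list $L$ is obtained by reducing $L$ and numbering the remaining constants. If $s$ is an instance of $t$, then $\psi s$ is an instance of $\psi t$. Hence, if the values of $\psi$ on the constants of $L$ are independent with law $P$, then $\spl[\psi L]$ has the law of $\Gamma_\tau$, where $\tau$ is the sketch of $L$.

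\begin{lemma}\label{lem:unique}
Let $L$ and $L'$ be reduced lists over $K$ with $[L]=[L']$. If $K$ has at least $d$ elements that are constants of neither list, then $L=L'$.
\end{lemma}

\begin{proof}
Take $s\in L$ and fill its distinct blanks with distinct unused elements. The resulting point lies in $[t]$ for some $t\in L'$. Turn the unused elements back into blanks. This changes no position at which $t$ has a constant, and positions at which $t$ has the same blank still have equal entries. So $s$ is an instance of $t$. Symmetrically, $t$ is an instance of some $s'\in L$. As $L$ is reduced, $s=s'$, and therefore $s=t$. This shows $L\subseteq L'$, and the other inclusion is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:id}]
In $U_N$, identify $Z$ with $\{1,\dots,N\}$, so that $\Gamma_\tau=[\xi\tau]$. Let $\Gamma$ be the imagined set when the sketch is drawn from $\rho$. Since $1-V_{U_N}(b_{H^c})=\Pr(\Gamma\subseteq H)$, M\"obius inversion gives $M_N(S)=\Pr(\Gamma=S)$.

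Fix sketches $\tau$ and $\tau'$. As $N\to\infty$, the draws of $\tau'$ take distinct values with probability tending to one, and in that case $\xi\tau'$ is reduced. For large $N$, Lemma \ref{lem:unique} then shows that $\Gamma_{\tau'}$ is a copy of $\tau$ if and only if $\tau'=\tau$. Dominated convergence gives the formula.

Now let $\rho\neq\rho'$ be supported on sketches with at most $k$ draws, and let $N\geq2k+d$. Among the sketches on which they differ, choose $\tau$ with the largest number $j$ of draws. Suppose that $\tau'$ has at most $j$ draws and that $[\xi\tau']$ is a copy of $\tau$. By Lemma \ref{lem:unique}, the reduction of $\xi\tau'$ has $j$ constants. So $\tau'$ has exactly $j$ draws, they take distinct values, and $\tau'=\tau$. The probabilities of a copy of $\tau$ under $\rho$ and $\rho'$ therefore differ by $\rho(\tau)-\rho'(\tau)$ times a positive number.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
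I use the following result, stated for conjugate capacities in \citet[Chapter 2]{shafer76}. A capacity $\nu$ on a finite set satisfies the inequalities in A2 if and only if $\nu(H)=\Pr(\Gamma\cap H\neq\varnothing)$ for a random nonempty set $\Gamma$, whose law is then unique. The Choquet integral against such a $\nu$ is $\Ex\max_\Gamma f$. So (1) and (2) are equivalent.

Assume (3), with parameters $\mu$ and $\pi$, and set $F(\w)=\{\w'\mid\w\in\pi(\{\w'\})\}$. Then $\w\in F(\w)$. Since $\pi$ preserves unions, for nonempty $H$ we have $\w\in\pi(H)$ if and only if $F(\w)$ meets $H$. So (2) holds with $\Gamma=p(F(\w))$, where $\w$ has law $\mu$.

Assume (2). Let $\hat\W$ consist of the pairs $(\w,S)$ with $\w\in S$ and $\Pr(\Gamma=S)>0$. Put $\mu(\w,S)=\Pr(\Gamma=S)/|S|$ and $p(\w,S)=\w$. Let $\pi(H)$ consist of all pairs that share their second coordinate with a member of $H$. Then $\pi$ is coherent, and the HEU value of $f\circ p$ is $\Ex\max_\Gamma f$.
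\end{proof}

The next three lemmas are the core of the argument. Fix a nonempty set $G\subseteq K^d$. A scenario with $b\geq1$ distinct blanks is \emph{$m$-witnessed} if there are $m$ ways to fill its blanks, each producing a point of $G$, such that the $mb$ elements used are all distinct. A scenario without blanks is $m$-witnessed if it belongs to $G$.

\begin{lemma}\label{lem:sun}
(i) For each $m\geq1$ there is a list $L$ of at most $(2md^2)^d$ scenarios, all $m$-witnessed, with $G\subseteq[L]$. (ii) There is a list $L$ with $G\subseteq[L]$ whose members are $m$-witnessed for every $m$.
\end{lemma}

\begin{proof}
Call a scenario \emph{good} if it has the property required in the part being proved. I claim that if $s$ has $b$ distinct blanks, then $G\cap[s]$ is covered by finitely many good scenarios, and in part (i) by at most $(2md^2)^b$. The lemma is the case $s=(*_1,\dots,*_d)$.

The proof is by induction on $b$. If $s$ is good, use $s$ itself. If $s$ is not good and $b=0$, then $G\cap[s]$ is empty. Otherwise $b\geq1$ and $s$ fails to be $m$-witnessed, for the given $m$ in part (i) and for some $m$ in part (ii).

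Take a maximal family of fillings that produce points of $G$ and together use distinct elements. It has fewer than $m$ members, so the set $R$ of elements it uses has size at most $md$. By maximality, every filling that produces a point of $G$ either repeats an element or uses an element of $R$. So $G\cap[s]$ is covered by the scenarios obtained from $s$ by merging two blanks or by replacing one blank with an element of $R$. There are at most $d^2+md^2\leq2md^2$ of them, and each has $b-1$ blanks. Apply the induction hypothesis to each.
\end{proof}

\begin{lemma}\label{lem:sat}
Let $L$ be a list of $m$-witnessed scenarios with $G\subseteq[L]$, and let $P(z)\geq1/q$ for all $z\in Z$. There are a set $T\subseteq K$ of size at most $md|L|$, containing the constants of $L$, and a set $\mathcal S$ of maps $T\to Z$, such that:
\begin{enumerate}
\item[(a)] if $\psi:K\to Z$ and $\psi|_T\in\mathcal S$, then $\bar\psi(G)=\spl[\psi L]$;
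\item[(b)] a map on $T$ whose values are independent with law $P$ lies outside $\mathcal S$ with probability at most $|L|\,q^d(1-q^{-d})^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m$ witnessing fillings for each member of $L$ that has blanks. Let $T$ consist of the constants of $L$ and the elements used in these fillings. Put a map in $\mathcal S$ if, for each such member and each assignment of elements of $Z$ to its blanks, it sends one of the $m$ fillings to that assignment.

Since $G\subseteq[L]$, the coordinatewise image of $G$ under any $\psi$ is contained in $[\psi L]$. If $\psi|_T\in\mathcal S$, then every point of $[\psi L]$ is the image of a point of $G$. Splicing gives (a).

Each scenario has at most $|Z|^d\leq q^d$ assignments. Its $m$ fillings use distinct elements, so they receive a given assignment independently, each with probability at least $q^{-d}$. A union bound gives (b).
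\end{proof}

\begin{lemma}\label{lem:count}
Let a family satisfy A1 and A2, and let $\mathcal E$ be a nonempty countable set of environments. There is a lottery $\rho$ over sketches with $V_E^-\leq V_E^\rho\leq V_E^+$ for all $E\in\mathcal E$.
\end{lemma}

\begin{proof}
List $\mathcal E$ as $E_1,E_2,\dots$, with each member occurring infinitely often. Write $P^n$ and $Z_n$ for the distribution and support of $E_n$.

\emph{Step 1: a common detailed description.} Divide the circle $\mathbb R/\mathbb Z$ into half-open arcs of lengths $P^n(z)$, $z\in Z_n$, and let $Q_n$ send each point to the name of its arc. For uniform $t$, consider the random word $(Q_n(t+r/n))_{r=1}^n$. Let $W_n$ be the set of words of positive probability, endowed with this law. Each letter has law $P^n$. Moreover, in \emph{every} word of $W_n$, the frequency of each $z$ is within $1/n$ of $P^n(z)$.

Let $Y_n=W_1\times\dots\times W_n$, with the product law, and let $K=\prod_nW_n$. Let $D_n$ be the environment in which all $d$ variables equal the same random element of $Y_n$. For a function $r:Y_{n-1}\to\{1,\dots,n\}$, define
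\[
\psi_n(w^1,w^2,\dots)=\text{the letter of $w^n$ in position } r(w^1,\dots,w^{n-1}).
\]
This map is defined on $K$ and on each $Y_\ell$ with $\ell\geq n$. For every $r$ it carries the law of $Y_\ell$ to $P^n$. So $\bar\psi_n$ is a coarsening from $D_\ell$ to $E_n$.

\emph{Step 2: a limiting imagined set.} Let $\Gamma^\ell\subseteq Y_\ell^d$ be the random set that Proposition \ref{prop:one} assigns to $D_\ell$. For each $n$, its projection to $Y_n^d$ takes finitely many values. By a diagonal argument, there is a subsequence of $\ell$ along which the laws of all these projections converge.

The limit laws are consistent. By Kolmogorov's extension theorem, there is a random sequence of nonempty sets $G_n\subseteq Y_n^d$ with these laws, such that $G_{n+1}$ projects onto $G_n$. Let $G\subseteq K^d$ consist of the points whose projection lies in $G_n$ for every $n$. Then $G$ projects onto each $G_n$. For every $n$, $r$ and act $f$ in $E_n$, taking the limit along the subsequence gives
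\begin{equation}\label{eq:between}
\Ex\max_{\bar\psi_n(G)}f=\lim_\ell V_{D_\ell}(f\circ\bar\psi_n)\in\big[V^-_{E_n}(f),V^+_{E_n}(f)\big].
\end{equation}

\emph{Step 3: random coarsening.} Now choose the values of $r$ independently and uniformly, and independently of $G$. Let
\[
A_n(G,f)=\Ex_r\max_{\bar\psi_n(G)}f .
\]
This depends on $G$ only through $G_n$. Its expectation lies in the interval in \eqref{eq:between}.

Fix a realization of $G$. Take a list $L$ from Lemma \ref{lem:sun}(ii), and let $\tau$ be its sketch. Fix $E\in\mathcal E$, and let $n\to\infty$ through the indices with $E_n=E$. Any finitely many distinct points of $K$ eventually have distinct projections to $Y_{n-1}$. Their images under $\psi_n$ are then independent, and by Step 1 each has a law converging to $P$.

It follows that $\spl[\psi_nL]$ converges in law to $\Gamma_\tau$. It also follows, by Lemma \ref{lem:sat}, that for every $m$,
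\[
\limsup_n\ \Pr\nolimits_r\big(\bar\psi_n(G)\neq\spl[\psi_nL]\big)\leq|L|\,q^d(1-q^{-d})^m ,
\]
where $1/q=\min_{z\in Z}P(z)$. Since $L$ does not depend on $m$, the left side is zero. Thus the single sketch $\tau$ satisfies
\begin{equation}\label{eq:lim}
\lim_{n:\,E_n=E}A_n(G,f)=\Ex\max_{\Gamma_\tau}f\qquad\text{for all $E\in\mathcal E$ and all acts $f$ in $E$.}
\end{equation}

\emph{Step 4: the lottery.} Enumerate the sketches, and let $\tau(G)$ be the first that satisfies \eqref{eq:lim}. By the Choquet formula, \eqref{eq:lim} holds for all acts once it holds for all bets. It is therefore a countable family of measurable conditions on $(G_n)$, and $\tau(G)$ is a random variable. Let $\rho$ be its law. By bounded convergence, $V_E^\rho(f)$ is the limit of $\Ex A_n(G,f)$ over the indices with $E_n=E$. So it lies in $[V_E^-(f),V_E^+(f)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
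\textbf{Necessity.} A1 and A2 follow from Proposition \ref{prop:one}. A coarsening $\phi:E'\to E$ sends independent draws from $P'$ to independent draws from $P$, maps $Z'$ onto $Z$, and commutes with splicing. So the image under $\phi$ of the imagined set in $E'$ has the law of the imagined set in $E$. Hence $V_{E'}^\rho(f\circ\phi)=V_E^\rho(f)$, which gives A3.

\textbf{Sufficiency.} Comparing $f$ with constants in A3 gives $V_{E'}(f\circ\phi)=V_E(f)$. So $V^-=V^+=V$. Given $E$, apply Lemma \ref{lem:count} to $\{E,U_1,U_2,\dots\}$. This yields a lottery $\rho_E$ that represents the preferences in $E$ and in every die. By Proposition \ref{prop:id}, $\rho_E$ does not depend on $E$.

\textbf{Uniqueness.} This is Proposition \ref{prop:id}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heu}]
By Proposition \ref{prop:one} and Theorem \ref{thm:main}, some $\rho$ represents the family. Consider the environment in which the variables are independent and uniform on $\{1,\dots,N\}$, with $N\geq3$. Call a set \emph{focal} if $\Gamma$ equals it with positive probability.

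The focal sets are the sets $F(\w)$ with $\mu(\w)>0$, from the proof of Proposition \ref{prop:one}. Coherence implies that $F(\w)\subseteq F(\w')$ whenever $\w\in F(\w')$. So if $\mu(\w)>0$, then $F(\w)$ is the smallest focal set containing $\w$. By A3, the family of focal sets is invariant under separate permutations of the values of each variable. These permutations act transitively on $\W$. Hence every state lies in a smallest focal set, and all focal sets have the same size. Two focal sets that share a state both contain its smallest focal set, and so are equal. The focal sets therefore form an invariant partition.

Suppose that $x$ and $y$ lie in one cell and $x_i\neq y_i$. Exchange $y_i$ with a third value of variable $i$. This fixes $x$, so it sends $y$ to a state in the same cell that differs from $y$ only in variable $i$. By invariance, any two states that differ only in variable $i$ share a cell. The cells are thus the sets $\{x_B\}\times X_{B^c}$, where $B$ is the set of variables that are constant on every cell.

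We have $i\in B$ if and only if each sketch in the support of $\rho$ has one and the same draw in position $i$ of all its scenarios. So $B$ does not depend on $N$, and each such sketch determines a partition $\sigma$ of $B$ by equality of draws. Let $\lambda$ be the law of $\sigma$.

Take a sketch $\tau$ in the support, with $k$ draws, and let $N>k$. Then $\Gamma_\tau$ contains a state that differs from all $k$ drawn states in every variable outside $B$. So some scenario of $\tau$ has blanks in all positions outside $B$. In any environment with full support, this scenario produces all of $\{x_B\}\times X_{B^c}$, where $x_B$ has law $P_\sigma$, and the other scenarios add nothing. This proves \eqref{eq:heu}.

Conversely, \eqref{eq:heu} is \eqref{rep} for sketches with one scenario, which has draws on $B$ and distinct blanks elsewhere. So A3 holds. It is HEU with the interpretation described after the theorem and any $\mu$ whose marginal on $X_B$ is $\sum_\sigma\lambda(\sigma)P_\sigma$.
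\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sandwich}]
Identify a family satisfying A1 with its array of bet values, indexed by the pairs $(E,H)$. The families satisfying A1--A3 are cut out by linear equalities and weak inequalities, each involving finitely many entries. By Tychonoff's theorem they form a compact set.

For each $E$, the members whose value function on $E$ lies between the given $V_E^-$ and $V_E^+$ form a closed subset. By Lemma \ref{lem:count} and the necessity part of Theorem \ref{thm:main}, any finitely many of these subsets have a common point. So all of them do. Theorem \ref{thm:main} represents that point by a lottery.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $K=\{1,\dots,N\}$, and let $G\subseteq K^d$ be the random set that Proposition \ref{prop:one} assigns to $U_N$. Each realization is a reduced list without blanks. Let $\rho$ be the law of its sketch. Then $V^\rho_E(f)=\Ex\max_{\bar\psi(G)}f$, where $\psi:K\to Z$ has independent values with law $P$.

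The coarsenings $U_N\to E$ are exactly the maps $\bar\psi'$ for which $\psi':K\to Z$ takes each value $z$ exactly $NP(z)$ times. So the average in the theorem is $\Ex\max_{\bar\psi'(G)}f$, where $\psi'$ is uniform among these maps.

Fix $G$ and set $m=\lceil q^d\log N\rceil$. Take $L$ from Lemma \ref{lem:sun}(i), and take $T$ and $\mathcal S$ from Lemma \ref{lem:sat}. On $T$, the maps $\psi$ and $\psi'$ sample with and without replacement from the same urn of $N$ balls. They can be coupled to agree on $T$ unless a ball is repeated, which has probability at most $|T|^2/N$. If they agree on $T$ and their common restriction lies in $\mathcal S$, then $\bar\psi(G)=\bar\psi'(G)$. Given $G$, the two expectations therefore differ by at most
\[
\frac{|T|^2}{N}+|L|\,q^d(1-q^{-d})^m\leq\frac{(md)^2(2md^2)^{2d}+q^d(2md^2)^d}{N}.
\]
This is at most $C(\log N)^{2d+2}/N$, with $C$ depending only on $d$ and $q$.
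\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:label}]
Repeat the proof of Theorem \ref{thm:main}, with every element of $K$ carrying a label and every filling and every map $\psi$ preserving labels. The label of $z\in Z$ is $\kappa(z)$. For an element with label $c$, read ``law $P$'' as ``law $P(\cdot\mid\kappa=c)$.'' The changes are as follows.

A coarsening that respects labels carries each of these conditional laws to the corresponding one, and maps support onto support. This gives necessity. In Lemma \ref{lem:unique}, require $d$ unused elements of each label. In Lemma \ref{lem:sun}(ii), start the induction from each of the $|Z_0|^d$ labellings of $(*_1,\dots,*_d)$. A repeated element can only fill blanks of the same label, so the induction step preserves labels. Lemma \ref{lem:sat} is unchanged, since conditioning on a state's own label does not lower its probability.

In Lemma \ref{lem:count}, build $W_n$ from the distribution $\bigotimes_{c\in Z_0}P^n(\cdot\mid\kappa=c)$, so that a letter has one component for each label. Prefix $Y_n$ and $K$ with an independent factor $Z_0$, distributed as in $E_0$, which gives the label. Label $D_n$ by $\kappa_i(c,w^1,\dots,w^n)=c_i$. Let $\psi_n(c,w^1,w^2,\dots)$ be component $c$ of the letter of $w^n$ in position $r(c,w^1,\dots,w^{n-1})$. For each $r$, $\bar\psi_n$ is a coarsening that respects labels. For random $r$, the images of finitely many distinct points are eventually independent, with laws converging to the required conditional laws. These are the only properties used in Steps 2--4.

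Finally, replace $U_N$ by the environment in which all variables equal the same element $(c,j)$ of $Z_0\times\{1,\dots,N\}$. Here $c$ is distributed as in $E_0$, $j$ is independent and uniform, and $\kappa_i(c,j)=c_i$. The proof of the limit formula in Proposition \ref{prop:id} applies as written. Sufficiency and uniqueness follow as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bet}]
Let $\rho$ represent the family, and let $\beta$ be the weight of $\{(1,\dots,1)\}$. A sketch with a blank values $b_{H^*}$ at $1$. A sketch with $k$ draws and no blanks values it at $1-2^{-k}$, and the only such sketch with $k=1$ is $\{(1,\dots,1)\}$. So $\delta\geq(1-\beta)/4\geq0$. That sketch values every act at $\Ex_Pf$, so $\Delta\leq1-\beta\leq4\delta$. The inequality $\delta\leq\Delta$ holds by definition.

For $d\geq2$, the sketch $\{(1,2,\dots,2)\}$ has $\delta=\frac14$. In $U_N$ it assigns value $1-1/N$ to the bet that the variables are not all equal, whose true value is $0$. So $\Delta=1$.

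If description effects are at most $\varepsilon$, take $\rho$ from Theorem \ref{thm:sandwich}. Then $|V-V^\rho|\leq\varepsilon$ on acts with values in $[0,1]$. Applying the first part to $V^\rho$ gives $\Delta\leq\varepsilon+4(\delta+\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:seu}]
\textbf{(1 implies 2)} Exchanging heads and tails in all variables is a coarsening of the coin to itself. So the bets on heads and on tails in variable $i$ have equal values, and by (1) these sum to one.

\textbf{(2 implies 3)} A sketch values the bet on heads in variable $i$ at $1$ if a blank occurs in position $i$. Otherwise it values the bet at $1-2^{-k_i}$, where $k_i\geq1$ is the number of distinct draws in that position. So (2) forces each sketch in the support of $\rho$ to have no blanks and $k_i=1$ for all $i$. Such a sketch has a single scenario. It is determined by the partition $\sigma$ of positions into those with equal draws, and its imagined set is one state with law $P_\sigma$.

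\textbf{(3 implies 1)} This is immediate.

The uniqueness of $\lambda$ follows from that of $\rho$. For $d=2$, the value of $b_{H^*}$ is $\frac12+\frac\chi4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:games}]
(1) Under a sketch without blanks, the value of an action is a polynomial in the probabilities of states, and deleting values of probability zero does not affect it. The sum over sketches converges uniformly, so values are continuous in the strategy profile. The correspondence assigning to each type the mixtures of her most valued actions therefore has a closed graph and nonempty convex values. Kakutani's theorem gives an equilibrium.

(2) By Theorem \ref{thm:bet}, each action's perceived value is within $4\delta_i$ of its true value. Apply this to an action that is played and to the deviation.

(3) By Corollary \ref{cor:seu}, each type best responds to $(1-\chi_i)P+\chi_iP_1\otimes P_2$, where $P$ is the true joint law of $\theta$ and the others' actions given her type. This is the defining condition of cursed equilibrium.
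\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Ahn and Ergin(2010)]{ae10} Ahn, D. and H. Ergin (2010). Framing contingencies. \emph{Econometrica} 78, 655--695.

\bibitem[Blanchi and Paquet(2024)]{bp24} Blanchi, V. and H. Paquet (2024). Element-free probability distributions and random partitions. \emph{Proceedings of LICS}.

\bibitem[Bloch and Fritz(2026)]{bf26} Bloch, V. and T. Fritz (2026). Naturality characterizes product measures and relative product measures. arXiv:2609.15909.

\bibitem[Chambers et~al.(2023)]{cmr23} Chambers, C., Y. Masatlioglu and C. Raymond (2023). Coherent distorted beliefs. arXiv:2310.09879.

\bibitem[Choquet(1954)]{choquet54} Choquet, G. (1954). Theory of capacities. \emph{Annales de l'Institut Fourier} 5, 131--295.

\bibitem[Cohen and Li(2022)]{cl22} Cohen, S. and S. Li (2022). Sequential cursed equilibrium. arXiv:2212.06025.

\bibitem[Cohen and Li(2026)]{cl26} Cohen, S. and S. Li (2026). Cursed rationalizability. arXiv:2609.28392.

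\bibitem[Dahlqvist and Neves(2018)]{dn18} Dahlqvist, F. and R. Neves (2018). Compositional semantics for new paradigms: probabilistic, hybrid and beyond. arXiv:1804.04145.

\bibitem[Dempster(1967)]{dempster67} Dempster, A. (1967). Upper and lower probabilities induced by a multivalued mapping. \emph{Annals of Mathematical Statistics} 38, 325--339.

\bibitem[Diaconis and Freedman(1980)]{df80} Diaconis, P. and D. Freedman (1980). Finite exchangeable sequences. \emph{Annals of Probability} 8, 745--764.

\bibitem[Ellis and Piccione(2017)]{ep17} Ellis, A. and M. Piccione (2017). Correlation misperception in choice. \emph{American Economic Review} 107, 1264--1292.

\bibitem[Ellis and Spiegler(2026)]{es26} Ellis, A. and R. Spiegler (2026). Limited belief propagation and contingent thinking. arXiv:2606.10681.

\bibitem[Epstein and Seo(2015)]{es15} Epstein, L. and K. Seo (2015). Exchangeable capacities, parameters and incomplete theories. \emph{Journal of Economic Theory} 157, 879--917.

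\bibitem[Erd\H{o}s and Rado(1960)]{er60} Erd\H{o}s, P. and R. Rado (1960). Intersection theorems for systems of sets. \emph{Journal of the London Mathematical Society} 35, 85--90.

\bibitem[Esponda and Vespa(2014)]{ev14} Esponda, I. and E. Vespa (2014). Hypothetical thinking and information extraction in the laboratory. \emph{AEJ: Microeconomics} 6(4), 180--202.

\bibitem[Eyster and Rabin(2005)]{er05} Eyster, E. and M. Rabin (2005). Cursed equilibrium. \emph{Econometrica} 73, 1623--1672.

\bibitem[Ghirardato(2001)]{ghirardato01} Ghirardato, P. (2001). Coping with ignorance: unforeseen contingencies and non-additive uncertainty. \emph{Economic Theory} 17, 247--276.

\bibitem[Jehiel and Koessler(2008)]{jk08} Jehiel, P. and F. Koessler (2008). Revisiting games of incomplete information with analogy-based expectations. \emph{Games and Economic Behavior} 62, 533--557.

\bibitem[Kallenberg(1990)]{kallenberg90} Kallenberg, O. (1990). Exchangeable random measures in the plane. \emph{Journal of Theoretical Probability} 3, 81--136.

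\bibitem[Kallenberg(2005)]{kallenberg05} Kallenberg, O. (2005). \emph{Probabilistic Symmetries and Invariance Principles}. Springer.

\bibitem[Li(2017)]{li17} Li, S. (2017). Obviously strategy-proof mechanisms. \emph{American Economic Review} 107, 3257--3287.

\bibitem[McConway(1981)]{mcconway81} McConway, K. (1981). Marginalization and linear opinion pools. \emph{Journal of the American Statistical Association} 76, 410--414.

\bibitem[Miettinen(2009)]{miettinen09} Miettinen, T. (2009). The partially cursed and the analogy-based expectation equilibrium. \emph{Economics Letters} 105, 162--164.

\bibitem[Mukerji(1997)]{mukerji97} Mukerji, S. (1997). Understanding the nonadditive probability decision model. \emph{Economic Theory} 9, 23--46.

\bibitem[Niederle and Vespa(2023)]{nv23} Niederle, M. and E. Vespa (2023). Cognitive limitations: failures of contingent thinking. \emph{Annual Review of Economics} 15, 307--328.

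\bibitem[Osborne and Rubinstein(1998)]{or98} Osborne, M. and A. Rubinstein (1998). Games with procedurally rational players. \emph{American Economic Review} 88, 834--847.

\bibitem[Piermont(2021)]{piermont21} Piermont, E. (2021). Hypothetical expected utility. arXiv:2106.15979.

\bibitem[Piermont and Zuazo-Garin(2026)]{pzg26} Piermont, E. and P. Zuazo-Garin (2026). Failures of contingent thinking. arXiv:2007.07703, version of January 2026.

\bibitem[Rabin(2013)]{rabin13} Rabin, M. (2013). An approach to incorporating psychology into economics. \emph{American Economic Review} 103(3), 617--622.

\bibitem[Shafer(1976)]{shafer76} Shafer, G. (1976). \emph{A Mathematical Theory of Evidence}. Princeton University Press.

\bibitem[Spiegler(2016)]{spiegler16} Spiegler, R. (2016). Bayesian networks and boundedly rational expectations. \emph{Quarterly Journal of Economics} 131, 1243--1290.

\bibitem[Tversky and Koehler(1994)]{tk94} Tversky, A. and D. Koehler (1994). Support theory: a nonextensional representation of subjective probability. \emph{Psychological Review} 101, 547--567.

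\end{thebibliography}

\end{document}
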